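\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\set}[1]{\{#1\}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divg}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title[Sharp regularity of mountain pass solutions]{Sharp regularity of mountain pass solutions in an elliptic free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
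\subjclass[2020]{35R35, 35J20}
\keywords{superlinear free boundary problem, mountain pass solution, Nehari manifold, singular set, perforated domain}

\begin{document}

\begin{abstract}
Jerison and Perera constructed a mountain pass solution of a superlinear two-phase free boundary problem in a domain of $\R^N$, and showed that the singular set of its free boundary has dimension at most $N-3$. We find the optimal bound. Every minimizer of the energy on the Nehari manifold also minimizes it, with no constraint, in small balls. Together with the recent determination of the critical dimension for one-phase cones, this implies that the free boundary is smooth for $N\le 6$ and that its singular set has dimension at most $N-7$ in general. Conversely, for every $N\ge7$ and every subcritical exponent, we construct a smooth bounded domain in which the Nehari minimizer is unique and its free boundary is singular along a sphere of dimension $N-7$.
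\end{abstract}

\maketitle

\section{Introduction}

For minimizers of the two-phase energy
\[
\int \Big[\frac12|\nabla v|^2+\chi_{\set{v>0}}\Big]\,dx,
\]
the regularity of the free boundary $\partial\set{v>0}$ is governed by one number. Let $k^*$ be the least dimension in which there is a nonnegative minimizer, homogeneous of degree one, other than $0$ and the functions $\sqrt2\,(x\cdot e)_+$, $|e|=1$. The theory developed by Alt, Caffarelli, Friedman and Weiss \cite{AC,ACF,W} bounds the dimension of the singular set in $\R^N$ by $N-k^*$. Caffarelli, Jerison and Kenig \cite{CJK} and Jerison and Savin \cite{JS} showed that $k^*\ge5$, De Silva and Jerison \cite{DJ} showed that $k^*\le7$, and a recent preprint of OpenAI \cite{OAI} proves that $k^*=7$.

This paper concerns the same question for saddle points. Let $\Omega$ be a smooth bounded domain in $\R^N$, $N\ge2$, and let $p>2$, with $p<2N/(N-2)$ if $N\ge3$. Jerison and Perera \cite{JP1} introduced the functional
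\[
J(u)=\int_\Omega\Big[\frac12|\nabla u|^2+\chi_{\set{u>1}}-\frac1p(u-1)_+^p\Big]dx,\qquad u\in H^1_0(\Omega),
\]
which is related to plasma confinement. Its Euler--Lagrange equations are
\begin{equation}\label{EL}
\left\{\begin{aligned}
-\Delta u&=(u-1)_+^{p-1}&&\text{in }\Omega\setminus\partial\set{u>1},\\
|\nabla u^+|^2-|\nabla u^-|^2&=2&&\text{on }\partial\set{u>1},\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $\nabla u^\pm$ denote the limits of $\nabla u$ from the two sides. They constructed a Lipschitz, nondegenerate generalized solution at the mountain pass level, and proved that it minimizes $J$ on the Nehari manifold
\[
\M=\Big\{u\in H^1_0(\Omega):\int_{\set{u>1}}|\nabla u|^2\,dx=\int_{\set{u>1}}(u-1)^p\,dx>0\Big\}.
\]

\begin{definition}
A \emph{ground state} is a minimizer of $J|_\M$. Its \emph{singular set} $\Sigma(u)$ consists of the points of $\partial\set{u>1}$ near which $\partial\set{u>1}$ is not a $C^1$ hypersurface.
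\end{definition}

By \cite{JP1}, ground states exist and each of them is a mountain pass point of $J$. In the sequel \cite[Theorem 1.5]{JP2}, Jerison and Perera proved for their solution that $\Sigma(u)$ is empty if $N=2$, finite if $N=3$, and of Hausdorff dimension at most $N-3$ in general. Perera \cite{P} treated more general nonlinearities. To our knowledge the bound $N-3$ has not been improved, and no singular example was known. We prove the following.

\begin{theorem}\label{main}
Let $N\ge 2$ and $p>2$, with $p<2N/(N-2)$ if $N\ge3$. In a) and b), let $u$ be any ground state in any smooth bounded domain $\Omega\subset\R^N$.

a) $u$ is Lipschitz continuous, and there is $r_0>0$ such that $J(u)\le J(v)$ for every $v\in H^1_0(\Omega)$ with $v\le\max u$ that agrees with $u$ outside a ball of radius $r_0$.

b) Outside $\Sigma(u)$ the free boundary is a $C^\infty$ hypersurface and \eqref{EL} holds classically. The set $\Sigma(u)$ is empty if $N<k^*$, finite if $N=k^*$, and of Hausdorff dimension at most $N-k^*$ if $N>k^*$.

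c) If $N\ge7$, there is a smooth bounded domain $\Omega\subset\R^N$ that has exactly one ground state $u$, and $\Sigma(u)$ contains a round sphere of dimension $N-7$.
\end{theorem}

With $k^*=7$, parts b) and c) match.

\begin{corollary}\label{cor}
Fix $N$ and $p$ as above. If $N\le6$, every ground state is a classical solution of \eqref{EL} with smooth free boundary. If $N\ge7$, the maximum of $\dim_{\mathcal H}\Sigma(u)$ over all domains and all ground states is exactly $N-7$.
\end{corollary}

Theorem \ref{main} does not use \cite{OAI}. With \cite{JS} in its place, part b) gives smoothness for $N\le4$ and the bound $N-5$. Part c) uses the computer-assisted barriers of \cite{DJ}, the foliation of De Silva, Jerison and Shahgholian \cite{DJS}, and the rigidity theorem in the preprint of Engelstein, Restrepo and Zhao \cite{ERZ}. These inputs are stated in Theorem \ref{cone}.

Part a) rests on a short argument. A local competitor leaves $\M$, but it can be returned to $\M$ by a change made elsewhere, in a direction along which $J$ decreases. Restoring a constraint by a distant correction is a familiar device in shape optimization (see, e.g., \cite{BHP}); here the correction costs nothing. Part b) then follows from the theory of minimizers.

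Part c) is harder, because singularities of minimizers can be perturbed away \cite{DJS,FY}, so an approximation argument will not produce one. We build a one-parameter family of domains along which the topology of the free boundary changes. We then prove that the ground state is unique for every value of the parameter, so that the change cannot occur by a jump. The domains have many small holes, as in Cioranescu and Murat \cite{CM}, and these impose an approximate Dirichlet condition on an interior wall. Our use of the strict minimality of the cone follows the work of Caffarelli, Hardt and Simon \cite{CHS,HS} on minimal hypersurfaces.

Section \ref{sec:local} proves local minimality and Section \ref{sec:reg} deduces partial regularity. Section \ref{sec:diff} contains two linearization lemmas. Section \ref{sec:inner} studies the problem inside the wall, and Section \ref{sec:outer} the problem outside it. Section \ref{sec:final} completes the proof.

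\section{Ground states are local minimizers}\label{sec:local}

It is convenient to allow a change of scale. For $b>0$, the substitution $w(x)=b\,(u(x/b)-1)$ turns $b^NJ(u)$, taken on the domain $b^{-1}\Omega$, into
\[
J_b(w)=\int_\Omega\Big[\frac12|\nabla w|^2+\chi_{\set{w>0}}-\frac\kappa p w_+^p\Big]dx,\qquad \kappa=b^{-p},\quad w+b\in H^1_0(\Omega).
\]
The Nehari manifold, still denoted by $\M$, is given by $w_+\ne0$ and
\[
\cN(w):=\|\nabla w_+\|_2^2-\kappa\|w_+\|_p^p=0.
\]
We call the minimizers of $J_b|_\M$ ground states as well. By truncation they satisfy $w\ge-b$. If $v_+\neq0$, there is a unique $s>0$ with $sv_+-v_-\in\M$, and
\begin{equation}\label{red}
J_b(sv_+-v_-)=\frac12\|\nabla v_-\|_2^2+|\set{v>0}|+\frac{p-2}{2p}\,\kappa^{-\frac2{p-2}}\Big(\frac{\|\nabla v_+\|_2}{\|v_+\|_p}\Big)^{\frac{2p}{p-2}}.
\end{equation}

\begin{lemma}\label{first}
If $w$ is a ground state, then $-\Delta w_+\le\kappa w_+^{p-1}$ in $\Omega$, $w_+$ is bounded, and $\int\nabla w_+\cdot\nabla(\eta w_+)=\kappa\int\eta w_+^p$ for every Lipschitz function $\eta$.
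\end{lemma}

\begin{proof}
By \eqref{red}, $w_+$ minimizes $\|\nabla h\|_2/\|h\|_p$ among the nonzero $h\ge0$ in $H^1_0(\Omega)$ that vanish where $w\le0$. Taking $h=(1+t\eta)w_+$ gives the identity. Taking $h=(w_+-t\psi)_+$ with $\psi\ge0$, $t\searrow0$, and using $|\nabla h|\le|\nabla(w_+-t\psi)|$, gives the inequality. Since $p$ is subcritical, Moser iteration bounds $w_+$.
\end{proof}

\begin{lemma}\label{key}
There is $\delta=\delta(p)>0$ with the following property. Let $w$ be a ground state, $a=\|\nabla w_+\|_2^2$, and let $\eta$ be a Lipschitz function with $0\le\eta\le1$ and
\begin{equation}\label{eta}
\|\nabla((1-\eta)w_+)\|_2^2+\kappa\|(1-\eta)w_+\|_p^p\le\delta a.
\end{equation}
If $v+b\in H^1_0(\Omega)$, $v=w$ on $\set{\eta>0}$ and $|\cN(v)|\le\delta a$, then $J_b(w)\le J_b(v)$.
\end{lemma}

\begin{proof}
Put $w_s=w+s\eta w_+$ and $v_s=v+s\eta w_+$ for $|s|\le1/2$. These variations do not change the positivity sets, and they take place where $v=w$. Hence
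\[
J_b(v_s)-J_b(v)=J_b(w_s)-J_b(w)=:g(s),\qquad \cN(v_s)=\cN(v)+\cN(w_s).
\]
Lemma \ref{first} gives $g'(0)=0$. As $\delta\to0$, \eqref{eta} and H\"older's inequality give
\[
g''(s)/a\to1-(p-1)(1+s)^{p-2},\qquad \cN(w_s)/a\to(1+s)^2-(1+s)^p,
\]
uniformly in $s$ and at a rate depending only on $p$. Fix $s_0\in(0,1/2)$ such that $(p-1)(1-s_0)^{p-2}>1$. For small $\delta$ we have $g\le0$ on $[-s_0,s_0]$ and $\cN(v_{-s_0})>0>\cN(v_{s_0})$. So $v_s\in\M$ for some $|s|<s_0$, and $J_b(w)\le J_b(v_s)\le J_b(v)$.
\end{proof}

\begin{definition}
Let $\lambda>0$, and let $\Phi\in C^{1,1}(\R)$ be convex, zero on $(-\infty,0]$, with bounded derivative. Set
\[
E(v;O)=\int_O\Big[\frac12|\nabla v|^2+\lambda\chi_{\set{v>0}}-\Phi(v)\Big]dx.
\]
We call $w$ a \emph{minimizer} in the open set $O$ if $E(w;O)\le E(w+\psi;O)$ for all $\psi\in H^1_0(O)$, and a \emph{local minimizer} if it is a minimizer in every $O'\Subset O$. A \emph{global minimizer} is a local minimizer in the whole space with $\Phi=0$. Unless stated otherwise, $\lambda=1$.
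\end{definition}

We write $F(w)=\partial\set{w>0}\cap O$, and $\Phi_M$ for the function $\Phi$ with $\Phi_M'(s)=\kappa\min\set{s_+,M}^{p-1}$. Since $\Phi_M(s)\le\kappa s_+^p/p$ with equality for $s\le M$, we have, for $\Phi=\Phi_M$,
\begin{equation}\label{JE}
J_b(w+\psi)-J_b(w)\le E(w+\psi;O)-E(w;O)\quad\text{if $w\le M$ in $O$ and $\psi\in H^1_0(O)$.}
\end{equation}

\begin{proposition}\label{locmin}
Let $w$ be a ground state and $M=\sup w$. There is $r_0>0$ such that $w$ is a minimizer, with $\Phi=\Phi_M$, in $B_{r_0}(x)\cap\Omega$ for every $x$.
\end{proposition}

\begin{proof}
Let $x\in\overline\Omega$. A point has zero capacity and $w_+$ is bounded, so some $\eta$ vanishing near $x$ satisfies \eqref{eta}. Let $O=B_r(x)\cap\Omega$, and suppose that $v-w\in H^1_0(O)$ and $E(v;O)<E(w;O)$. As $\Phi_M'$ is bounded, Poincar\'e's inequality shows that $\|\nabla(v-w)\|_2\to0$ as $r\to0$, uniformly over such $v$. For small $r$, Lemma \ref{key} therefore gives $J_b(w)\le J_b(v)$, contrary to \eqref{JE}. The compactness of $\overline\Omega$ gives a uniform radius.
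\end{proof}

Let $\G_V$ be the Green operator of $-\Delta$ on $V$ with zero boundary values.

\begin{lemma}\label{nu}
Let $w$ be a minimizer in a bounded open set $O$. Then $w$ is continuous, $\nu=\Delta w+\Phi'(w)$ is a nonnegative measure supported on $F(w)$, and
\begin{equation}\label{nu1}
|\langle\nu,\psi\rangle|\le C_0\,|\set{\psi\ne0}|^{1/2}\,\|\nabla\psi\|_2,\qquad\psi\in H^1_0(O),
\end{equation}
with $C_0=\sqrt{2\lambda}$. Any nonnegative measure satisfying \eqref{nu1} obeys
\begin{equation}\label{nu2}
0\le\G_V\nu\le C(N)\,C_0\,|V|^{1/N}\qquad\text{for all open }V\subset O.
\end{equation}
\end{lemma}

\begin{proof}
By the convexity of $\Phi$,
\begin{equation}\label{conv}
0\le E(w+\psi;O)-E(w;O)\le\tfrac12\|\nabla\psi\|_2^2-\langle\nu,\psi\rangle+\lambda|\set{\psi>0}|.
\end{equation}
Taking small $\psi\le0$ gives $\nu\ge0$. Scaling $\psi$ so that $\|\nabla\psi\|_2^2=2\lambda|\set{\psi\ne0}|$ gives \eqref{nu1}.

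Let $h=\G_V\nu$. Testing with $(h-t)_+$ gives $\|\nabla(h-t)_+\|_2\le C_0|\set{h>t}|^{1/2}$. By Sobolev's inequality, $m(t)=\int(h-t)_+$ satisfies $m\le CC_0(-m')^{1+1/N}$, and integration yields \eqref{nu2}. In particular, in each ball $B_r\subset O$ the function $w$ is within $C(\sqrt\lambda\,r+\|\Phi'\|_\infty r^2)$ of its harmonic replacement, so it is continuous.

Finally, perturbations supported in $\set{w>0}$ do not enlarge the positivity set, and neither does harmonic replacement in a ball contained in $\set{w\le0}$. So $\nu=0$ off $F(w)$.
\end{proof}

It follows that a ground state satisfies $-\Delta w\le\kappa w_+^{p-1}$. Thus $w+b\le C\,\G_\Omega1$, and the free boundary is a compact subset of $\Omega$.

\section{Blow-up limits and partial regularity}\label{sec:reg}

Let $E_0$ denote $E$ with $\Phi=0$, and let $w$ be a local minimizer. The function $f=\Phi'(w)$ vanishes where $w\le0$. By convexity and Poincar\'e's inequality, every competitor $v$ in $B_r$ satisfies
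\[
E_0(w;B_r)\le E_0(v;B_r)+\int_{B_r}f(w-v)\le E_0(v;B_r)+Cr\|f\|_\infty\big(E_0(w;B_r)+E_0(v;B_r)\big).
\]
Thus $w$ is an almost minimizer in the sense of David and Toro \cite{DT}. The following facts are proved in \cite{ACF} for $\Phi=0$ and in \cite[\S\S8--10]{DT} for almost minimizers.

\begin{proposition}\label{std}
Let $w_j$ be local minimizers in $O$, with $w_j$ and $\Phi_j'$ uniformly bounded. On compact subsets, the $w_j$ are uniformly Lipschitz and uniformly nondegenerate: $\sup_{B_r(x)}w_j\ge cr$ for $x\in\overline{\set{w_j>0}}$ and small $r$. If $\Phi_j'\to0$ uniformly, a subsequence converges locally uniformly and in $H^1_{\rm loc}$ to a local minimizer $V$ with $\Phi=0$. The positivity sets converge in $L^1_{\rm loc}$, and both these sets and the free boundaries converge locally in the Hausdorff sense.
\end{proposition}

For nonnegative minimizers with $\Phi=0$, nondegeneracy holds in every ball with $c=c(N)$ \cite{AC}.

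Suppose that $0\in F(w)$. Comparison with the homogeneous extension of $w|_{\partial B_r}$, as in \cite{W}, gives
\[
\frac d{dr}\Big[\frac{E_0(w;B_r)}{r^N}-\frac1{2r^{N+1}}\int_{\partial B_r}w^2\Big]\ge\frac1{2r^{N+2}}\int_{\partial B_r}(x\cdot\nabla w-w)^2-C,
\]
with $C=0$ if $\Phi=0$. Hence every blow-up limit $V$ of $w(r\,\cdot)/r$ is a global minimizer, homogeneous of degree one, with $V_+\ne0$. The same is true of the blow-down limits of a Lipschitz global minimizer with nonempty free boundary. We call
\[
\alpha(x\cdot e)_+-\beta(x\cdot e)_-,\qquad |e|=1,\quad\alpha>0,\quad\beta\ge0,\quad\alpha^2-\beta^2=2,
\]
a \emph{two-plane solution}, and we call a free boundary point \emph{regular} if some blow-up limit there is a two-plane solution.

\begin{lemma}\label{hom}
Let $V$ be a blow-up limit. If $V$ changes sign, or if $\set{V>0}$ contains or is contained in a half-space bounded by a hyperplane through $0$, then $V$ is a two-plane solution.
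\end{lemma}

\begin{proof}
Each component of $\set{V\ne0}\cap\partial B_1$ has first Dirichlet eigenvalue $N-1$. If there are two components, both are hemispheres, by the Faber--Krahn inequality on the sphere. A component that contains or lies in a hemisphere is that hemisphere, by the monotonicity of the eigenvalue. So $V$ depends on one variable, and minimality forces the stated form.
\end{proof}

We shall use the partial hodograph transform of Kinderlehrer and Nirenberg \cite{KN}. Write $x=(\bar x,x_N)$. Suppose that a local minimizer $w$ is Lipschitz with $\partial_Nw\ge c>0$ near a point, and define $h$ by $w(\bar x,h(\bar x,s))=s$. The energy density becomes $\Lambda(\nabla h)+(\lambda\chi_{\set{s>0}}-\Phi(s))h_s$, where $\Lambda(q)=(1+|\bar q|^2)/(2q_N)$ is smooth and locally uniformly convex for $q_N>0$. Hence
\begin{equation}\label{hodo}
\int\big[D\Lambda(\nabla h)\cdot\nabla\xi+(\lambda\chi_{\set{s>0}}-\Phi(s))\,\xi_s\big]\,d\bar x\,ds=0
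\end{equation}
for all test functions $\xi$. If instead $w=0$ below a graph and $\partial_Nw\ge c$ above it, then \eqref{hodo} holds on $\set{s>0}$, with $\xi$ free on $\set{s=0}$. The second term in \eqref{hodo} does not involve $h$.

\begin{proposition}\label{flat}
Let $w$ be a local minimizer in $B_1$ with $0\in F(w)$. Suppose that $w$ is uniformly close to a two-plane solution, the closeness depending on $N$, the Lipschitz constant and $\|\Phi'\|_\infty$. Then $F(w)\cap B_{1/4}$ is a $C^\infty$ graph with uniform $C^{1,\gamma}$ bounds, and $|\nabla w^+|^2-|\nabla w^-|^2=2$ on it.
\end{proposition}

\begin{proof}
Suppose that a piecewise $C^2$ test function with smooth free boundary touches $w$ at a free boundary point. By Lemma \ref{hom}, a blow-up there is a two-plane solution, and its slopes are ordered with those of the test function. So $w$ is a viscosity solution of $-\Delta w=\Phi'(w)$ with the condition $|\nabla w^+|^2-|\nabla w^-|^2=2$.

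By nondegeneracy, in suitable coordinates and in a slightly smaller ball, $\set{x_N\le-\delta}\subset\set{w\le0}\subset\set{x_N\le\delta}$ with $\delta$ small. The flatness theorem of De Silva, Ferrari and Salsa \cite[Theorem 1.1]{DFS} states that a Lipschitz viscosity solution with bounded continuous right-hand side and this property has a $C^{1,\gamma}$ free boundary, with uniform estimates. Then $w$ is $C^{1,\gamma}$ up to $F(w)$ from each side.

On the negative side, either $w\equiv0$ locally, or $\nabla w^-\ne0$ by Hopf's lemma. In both cases \eqref{hodo} holds. This equation is invariant under translations in $\bar x$. Difference quotients and the Schauder estimates for conormal and transmission problems show inductively that all $\bar x$-derivatives of $h$ are piecewise $C^{1,\gamma}$. So the graph $x_N=h(\bar x,0)$ is $C^\infty$.
\end{proof}

Conversely, a point near which $F(w)$ is $C^1$ is regular, by Lemma \ref{hom}. So the singular set $\Sigma(w)$ is the set of nonregular points, and it is closed. Proposition \ref{flat} also shows that, under the convergence in Proposition \ref{std}, limits of singular points are singular.

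\begin{proposition}\label{dim}
For a local minimizer $w$, the set $\Sigma(w)$ is empty if $N<k^*$, discrete if $N=k^*$, and of dimension at most $N-k^*$ if $N>k^*$.
\end{proposition}

\begin{proof}
By Lemma \ref{hom}, a blow-up $V$ at a singular point is a nonnegative homogeneous global minimizer that is not a two-plane solution. This is impossible if $N<k^*$. For such $V$, Weiss \cite{W} proved that $\Sigma(V)=\set0$ if $N=k^*$, and that $\dim\Sigma(V)\le N-k^*$ in general.

If $N=k^*$ and distinct singular points $x_j$ converge to $x$, the blow-up at the scales $|x_j-x|$ has a singular point on $\partial B_1$, a contradiction. If $\mathcal H^s(\Sigma(w))>0$, blow up at a point where $\Sigma(w)$ has positive upper $\mathcal H^s_\infty$-density. Since limits of singular points are singular, $\mathcal H^s(\Sigma(V))>0$, and so $s\le N-k^*$.
\end{proof}

\section{The difference of two minimizers}\label{sec:diff}

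Let $V\ge0$ be a local minimizer with $\Phi=0$ and regular free boundary. A \emph{Jacobi field} of $V$ is a solution of
\[
\Delta\phi=0\ \text{ in }\set{V>0},\qquad \partial_n\phi=\frac{\partial_{nn}V}{\partial_nV}\,\phi\ \text{ on }F(V),
\]
where $n$ is the unit normal. If $\phi_0$ is a positive Jacobi field, then $\phi$ is a Jacobi field exactly when $\xi=\phi/\phi_0$ solves $\divg(\phi_0^2\nabla\xi)=0$ with the Neumann condition on $F(V)$. In particular, $\phi/\phi_0$ obeys the maximum principle. Versions of the next lemma with $\Phi=0$ appear in \cite{DJS,ERZ}.

\begin{lemma}\label{lin1}
Let $w_1^j,w_2^j\ge0$ be local minimizers in $O$ for the same $\Phi_j$, where $\Phi_j',\Phi_j''\to0$ uniformly. Suppose that both converge locally uniformly to $V$, that $F(V)$ is regular, and that $\phi_j=(w_1^j-w_2^j)/\eps_j$ is locally uniformly bounded. Then a subsequence of $\phi_j$ converges locally uniformly in $\set{V>0}$ to a Jacobi field $\phi$. If $x_j\to x\in O$ and $|\phi_j(x_j)|\ge c>0$, then $x\in\overline{\set{V>0}}$ and $|\phi(x)|\ge c$.
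\end{lemma}

\begin{proof}
On compact subsets of $\set{V>0}$ we have $|\Delta\phi_j|\le o(1)|\phi_j|$. On compact subsets of the interior of $\set{V=0}$, both functions eventually vanish.

Near a point of $F(V)$, choose coordinates with $\partial_NV>0$. By Proposition \ref{flat} and Schauder estimates, the hodograph transforms $h_i^j$ converge in $C^1$, up to $\set{s=0}$, to the transform $h$ of $V$. The functions $\xi_j=(h_2^j-h_1^j)/\eps_j$ are bounded. Subtracting the two equations \eqref{hodo} gives $\divg(a_j\nabla\xi_j)=0$ with the conormal condition, where $a_j\to D^2\Lambda(\nabla h)$ uniformly. By De Giorgi's theorem, a subsequence converges uniformly and weakly in $H^1$, in a smaller half-ball, to a solution $\xi$ of the limit problem. In the original variables,
\[
D^2\Lambda(\nabla h)[\nabla\xi,\nabla\xi]\,d\bar x\,ds=(\partial_NV)^2|\nabla_x\xi|^2\,dx .
\]
Since $\partial_NV$ is a positive Jacobi field there, $\phi=\xi\,\partial_NV$ is a Jacobi field. Finally, integration along vertical segments gives
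\begin{equation}\label{vert}
\phi_j(x)=(\partial_NV(x)+o(1))\,\xi_j(\bar x,w_1^j(x))
\end{equation}
where both functions are positive. Where only one is positive, it gives the corresponding upper bound for $|\phi_j|$. The assertions follow.
\end{proof}

The second lemma says that a steep free boundary disappears in the linearization. De Silva and Savin \cite{DS} studied this regime by viscosity methods.

\begin{lemma}\label{lin2}
Let $w_1^j,w_2^j$ be local minimizers in a ball for the same $\lambda_j\to0$ and $\Phi_j$, with $\Phi_j'\to0$ uniformly. Suppose that they converge uniformly to harmonic functions $V_1,V_2$ without critical points, and that $|w_1^j-w_2^j|\le\eps_j$. Then a subsequence of $(w_1^j-w_2^j)/\eps_j$ converges locally uniformly to a harmonic function.
\end{lemma}

\begin{proof}
We may assume that $\eps_j\to0$, so that $V_1=V_2=V$. It suffices to show that $\nabla w_i^j\to\nabla V$ in $L^\infty_{\rm loc}$. Indeed, the hodograph argument above then applies in a full neighborhood of every point. It gives \eqref{vert} and $\divg((\partial_NV)^2\nabla\xi)=0$, which means that $\xi\,\partial_NV$ is harmonic.

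Drop the indices. For $q$ in a compact subset of $\R^N\setminus\set0$, put $\alpha=(1+2\lambda/|q|^2)^{1/2}$ and $v^q=v_+/\alpha-v_-$. Let $a(v)=\alpha^2$ where $v>0$, and $a(v)=1$ elsewhere. Then
\[
\tfrac12a(v)|\nabla v^q-q|^2=\tfrac12|\nabla v|^2+\lambda\chi_{\set{v>0}}+\tfrac12|q|^2-q\cdot\nabla(\alpha v_+-v_-),
\]
and the integral of the last two terms depends only on the boundary values of $v$. Let $h$ be the harmonic replacement of $w^q$ in $B_r(x)$, and set $e(r,q)^2=\fint_{B_r(x)}|\nabla w^q-q|^2$. Comparing $w$ with $\alpha h_+-h_-$ gives
\[
\fint_{B_r(x)}|\nabla(w^q-h)|^2\le C\lambda\,e(r,q)^2+C\|\Phi'\|_\infty^2r^2 .
\]
Set $q'=\nabla h(x)$. Then $|q'-q|\le e(r,q)$ and $|\nabla w^{q'}-\nabla w^q|\le C\lambda|q'-q||\nabla w^q|$. Fix a small $\theta=\theta(N)$. For large $j$ and $e(r,q)\le1$, interior estimates for $h$ give
\[
e(\theta r,q')\le\tfrac12e(r,q)+C\|\Phi'\|_\infty r .
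\]
Start from $q=\nabla V(x)$ and a small fixed $r$. By \eqref{nu1}, $w\to V$ in $H^1_{\rm loc}$, so $e(r,q)\le Cr+o(1)$. On iteration the successive slopes stay within $Cr+o(1)$ of $\nabla V(x)$. Hence $|\nabla w(x)-\nabla V(x)|\le Cr+o(1)$ at Lebesgue points, locally uniformly in $x$. Now let $r\to0$.
\end{proof}

\section{A Dirichlet problem near the singular cone}\label{sec:inner}

In this section all minimizers are nonnegative. We first state the results that we use about the axially symmetric cone, normalized so that its gradient has length $\sqrt2$ on the free boundary.

\begin{theorem}\label{cone}
There is a global minimizer $U$ in $\R^7$, homogeneous of degree one, with $\set{U>0}=\set{|z_7|<t_0|z|}$ for some $t_0\in(0,1)$, that has the following properties.

a) {\rm(\cite{DJ}; see also \cite{FTW})} $U$ has Jacobi fields $|z|^{-\gamma_\pm}\phi_1(z/|z|)$, where $\phi_1$ is positive up to the free boundary and $0<\gamma_-<5/2<\gamma_+$. There are a strict subsolution $Y_-\le U$, zero near the origin, and a strict supersolution $Y_+\ge U$, positive near the origin. Outside a ball,
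\[
Y_\pm=\big(U\pm|z|^{-\alpha_\pm}g_\pm(z/|z|)\big)_+,\qquad g_\pm>0,\quad0<\alpha_\pm<\gamma_+,
\]
where $U$ is continued analytically across its free boundary.

b) {\rm(\cite[Theorem 1.1]{DJS})} There are global minimizers $U_{-1}\le U\le U_1$ with smooth free boundaries, whose dilates $U_{\pm a}=aU_{\pm1}(\cdot/a)$, $a>0$, have graphs that, with the graph of $U_0=U$, foliate $\R^7\times[0,\infty)$. The $U_a$ are the only nonzero global minimizers on one side of $U$. As $|z|\to\infty$ in $\set{U>0}\cap\set{U_{\pm1}>0}$, we have $U_{\pm1}-U=\pm(c_\pm+o(1))|z|^{-\gamma}\phi_1$, where $c_\pm>0$ and, on each side, $\gamma$ is $\gamma_-$ or $\gamma_+$.

c) {\rm(\cite[\S\S1, 2.2]{ERZ})} Every Jacobi field of $U$ that is homogeneous of degree one has the form $\nabla U\cdot Xz$ with $X$ antisymmetric. Every global minimizer that has $U$ as a blow-down limit is a translate of some $U_a$, $a\in\R$.
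\end{theorem}

Let $\cL$ be the set of compositions of the functions $U_a$, $a\in\R$, with rigid motions. Note that $\|U_a-U\|_\infty\le C|a|$.

\begin{lemma}\label{leaves}
a) In Theorem \ref{cone} b), $\gamma=\gamma_-$ on both sides. For $a\ne0$, $U_a$ has a Jacobi field bounded below by $(1+|z|)^{-\gamma_-}$.

b) If $V_1,V_2\in\cL$ and $V_1-V_2=O(|z|^{-5/2})$ at infinity, then $V_1=V_2$.

c) Let $V\in\cL$, and let $w$ be a local minimizer in $O$ with $\Phi=0$. If $(w-V)_+$ or $(V-w)_+$ has compact support in $O$, then it vanishes.

d) There is $\theta_1>0$ such that every homogeneous global minimizer $V$ with $|V-U|\le\theta_1$ in $B_1$ is a rotation of $U$.
\end{lemma}

\begin{proof}
a) Suppose that $U_1-U=O(|z|^{-\gamma_+})$, and let $Y^t=tY_+(\cdot/t)$. Since $\alpha_+<\gamma_+$, the inequality $U_1<Y^t$ holds on $\overline{\set{U_1>0}}$ near infinity, locally uniformly in $t>0$. It holds on the whole of this set for large $t$. A minimizer cannot touch a strict supersolution from below, so the inequality persists as $t\searrow0$. This gives $U_1\le U$, which is false. For $U_{-1}$, use $Y_-$ in the same way.

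The Jacobi field $\pm(U_{\pm1}-z\cdot\nabla U_{\pm1})$ is nonnegative because of the foliation. Differentiating the expansion in an interior cone shows that it is comparable to $|z|^{-\gamma_-}$ there. The Harnack inequality up to the boundary, applied on rescaled annuli, and the strong maximum principle extend the lower bound to $\overline{\set{U_{\pm1}>0}}$.

b) The blow-downs agree, and by uniqueness the $U_a$ inherit the symmetries of $U$. So we may write $V_i=U_{a_i}(\cdot-\zeta_i)$. In an interior cone, $V_1-V_2=(\zeta_2-\zeta_1)\cdot\nabla U+o(1)$. As $U$ is not constant in any direction, $\zeta_1=\zeta_2$. Then $a_1=a_2$ by a), since $\gamma_-<5/2$.

c) We use the identity
\begin{equation}\label{lattice}
E(\min\set{v,w})+E(\max\set{v,w})=E(v)+E(w).
\end{equation}
If $(w-V)_+$ has compact support, it shows that $V+(w-V)_+$ is a global minimizer. This function belongs to $\cL$ by Theorem \ref{cone} c), and so equals $V$ by b). The other case is the same.

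d) Otherwise there are homogeneous global minimizers $V_j\to U$ with
\[
\eps_j=\|V_j-U\|_{L^\infty(B_1)}=\min_{Q\in O(7)}\|V_j-U\circ Q\|_{L^\infty(B_1)}>0 .
\]
By Lemma \ref{lin1} and Theorem \ref{cone} c), a subsequence of $(V_j-U)/\eps_j$ converges to some $\nabla U\cdot Xz$. Applying Lemma \ref{lin1} to $V_j$ and $U\circ e^{\eps_jX}$ shows that their distance is $o(\eps_j)$, a contradiction.
\end{proof}

We now define the region inside the wall. Let $\widetilde U$ be homogeneous of degree one and smooth away from $0$, with $\widetilde U_+=U$ and with nonzero gradient on its zero set. Let $\zeta$ be smooth, convex and superlinear on $[0,\infty)$, vanishing exactly on $[0,1]$. For large $L$ put
\[
\hat G_L=\set{z\in\R^7:\widetilde U(z)+L\zeta(|z|/L)<1},\qquad\hat G_\infty=\set{U<1}.
\]
The domain $\hat G_L$ is smooth and star-shaped, lies in $B_{CL}$, and agrees with $\hat G_\infty$ in $B_L$. The hypersurface $\set{\widetilde U+\zeta(|\cdot|)=0}$ is smooth away from $0$. Hence, seen from boundary points that tend to infinity, these domains converge smoothly to half-spaces.

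For $N\ge7$ write $x=(x',y)\in\R^{N-6}\times\R^6$, and set
\[
z(x)=(|x'|-L^2,y),\qquad G_L=\set{x:z(x)\in\hat G_L},\qquad S=\partial G_L .
\]
We call a function \emph{symmetric} if it is invariant under the action of $O(N-6)$ on $x'$, and we then regard it as a function of $z$. Limits of translates or blow-ups of symmetric minimizers, as $L\to\infty$, are independent of $N-7$ variables. They are therefore minimizers in seven dimensions.

Minimizers in $G_L$ are taken with $\Phi=\Phi_3$ and Lipschitz boundary values. Suppose that $|w-\tau|\le\eps\le1/4$ on $S$, where $\tau\in[1/2,3/2]$. The maximum principle gives the first bound below. The second follows from \eqref{nu2} in $G_L\cap B_r(x_0)$, with $x_0\in S$ nearest to $x$ and $r=\dist(x,S)^{1/2}$:
\begin{equation}\label{bdry}
0\le w\le\tau+\eps+C\kappa L^2,\qquad w\ge\tau-\eps-C\dist(\cdot,S)^{1/2}.
\end{equation}
Call a sequence of symmetric minimizers $w_j$ in $G_{L_j}$ a \emph{$\tau$-sequence} if $L_j\to\infty$, $\kappa_jL_j^2\to0$ and $\sup_S|w_j-\tau|\to0$. By \eqref{bdry} and Proposition \ref{std}, its translates subconverge locally uniformly up to the boundary. The limits are bounded local minimizers with $\Phi=0$ and boundary value $\tau$. By nondegeneracy they vanish beyond a fixed distance from the boundary.

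\begin{lemma}\label{far}
Let $w_1^j,w_2^j$ be $\tau$-sequences with the same $L_j,\kappa_j$, and let $z_j\in\hat G_{L_j}$, $|z_j|\to\infty$.

a) $w_1^j(z_j)-(\tau-\sqrt2\dist(z_j,\partial\hat G_{L_j}))_+\to0$.

b) Suppose that, in balls $B_{R_j}(z_j)$ with $R_j\to\infty$, the difference $w_1^j-w_2^j$ is $O(\eps_j)$, and is $o(\eps_j)$ on $\partial\hat G_{L_j}$. Then $(w_1^j-w_2^j)(z_j)=o(\eps_j)$.

The same statements hold in $\hat G_\infty$ for limits of $\tau$-sequences and, when $\tau=1$, for $U$.
\end{lemma}

\begin{proof}
Far from the boundary the functions vanish, so we may assume that $z_j$ stays at bounded distance from it.

a) A limit $w$ of translates is defined in a half-space, say $\set{z_7>0}$. Let $c$ be least such that $w\le(c-\sqrt2z_7)_+$. If $c>\tau$, a limit of horizontal translates of $w$ touches this function from below, at a point of the closure of its own positivity set away from $\set{z_7=0}$. If the point is on the free boundary, it is regular by Lemma \ref{hom}. The strong maximum principle or Hopf's lemma then forces the two functions to agree, contrary to their boundary values. So $c=\tau$. Sliding from below gives the reverse inequality in the same way.

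b) By a) and Lemma \ref{lin1}, the normalized differences subconverge to a bounded harmonic function in a strip, with zero Neumann data on the free boundary. Near the fixed boundary both functions are positive and $|\Delta(w_1^j-w_2^j)|\le C\kappa_j|w_1^j-w_2^j|$. So a barrier gives uniform convergence there, and zero Dirichlet data. The limit is therefore zero.
\end{proof}

\begin{lemma}\label{limit}
Let $w$ be the limit in $\hat G_\infty$ of a $\tau$-sequence. If $\tau=1$, then $w=U$. If $\tau>1$, then $w\ge U_a$ for some $a>0$. If $\tau<1$, then $w\le U_{-a}$ for some $a>0$.
\end{lemma}

\begin{proof}
Let $\tau>1$. For small $a>0$ we have $U_a<w$ on $\partial\hat G_\infty$. By Lemma \ref{far} a) and nondegeneracy, the same holds on $\set{U_a>0}$ near infinity. Lemma \ref{leaves} c) gives $U_a\le w$. The case $\tau<1$ is analogous.

Let $\tau=1$ and $m(R)=\sup_{|z|\ge R}|w-U|$. Lemma \ref{far} b) gives $m(2R)\le m(R)/8$ for large $R$, so $m(R)=O(R^{-3})$. By nondegeneracy, each distant point $z$ of $\set{w>0}$ is within $O(|z|^{-3})$ of $\set{U>0}$. Since $\gamma_-<3$, Lemma \ref{leaves} a) gives $U_{-a}\le w\le U_a$ near infinity for every $a>0$. On $\partial\hat G_\infty$ these inequalities are strict. By Lemma \ref{leaves} c) they hold everywhere. Let $a\to0$.
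\end{proof}

The next estimate is the one that prevents jumps. Put $r_*=\frac12\dist(0,\set{U=1})$.

\begin{lemma}\label{lip}
There are $L_0,\eps_0,C>0$ such that the following holds for $L\ge L_0$ and $\kappa L^2\le\eps_0$. If $w_1,w_2$ are symmetric minimizers in $G_L$ with $|w_i-1|\le\eps_0$ on $S$, then
\[
\sup_{|z|\ge r_*}|w_1-w_2|\le CL^{5/2}\sup_S|w_1-w_2|,
\]
and $w_1=w_2$ if they agree on $S$.
\end{lemma}

\begin{proof}
Otherwise there are $1$-sequences $w_1^j\ne w_2^j$ that agree on $S$, or that violate the inequality with $C=j$. Both converge to $U$ by Lemma \ref{limit}. We pass to subsequences freely.

\emph{Step 1. A center and a scale for $w_1^j$.} Fix $\theta_0$ so small that Proposition \ref{flat} applies at closeness $2\theta_0$. For $\xi\in F(w_1^j)$, let $\varrho(\xi)$ be the supremum of the $r\le1$ for which, for some unit vector $e$,
\[
\max_{\overline{B_r(\xi)}}\big|w_1^j-\sqrt2((z-\xi)\cdot e)_+\big|<\theta_0r,
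\]
and let $\varrho(\xi)=0$ if there is no such $r$. This function is lower semicontinuous. Let $\xi_j$ minimize it on $F(w_1^j)\cap\overline{B_1}$, and put $\rho_j=\varrho(\xi_j)$. Since $U$ is singular exactly at $0$, we have $\xi_j\to0$ and $\rho_j\to0$.

Let $r_j\to0$ with $r_j>0$ and $\rho_j/r_j\to\bar\rho\in[0,1]$, and let $V$ be a limit of $w_1^j(\xi_j+r_j\,\cdot)/r_j$. If $\bar\rho=0$, then $V$ is singular at $0$, by the definition of $\varrho$. If $\bar\rho>0$, then $F(V)$ is regular, by the minimality of $\rho_j$ and Proposition \ref{flat}. We claim that $V\in\cL$.

Let $\delta_j(r)$ be the distance in $L^\infty(B_1)$ from $w_1^j(\xi_j+r\,\cdot)/r$ to the set of rotations of $U$. We show that $\delta_j(r)<\theta_1$ for $C\rho_j<r\le1$, with some fixed $C$ and all large $j$. If not, the largest $s_j\le1$ with $\delta_j(s_j)\ge\theta_1$ satisfies $s_j\to0$ and $\rho_j/s_j\to0$. The limit at the scales $s_j$ has a blow-down within $\theta_1$ of a rotation of $U$. By Lemma \ref{leaves} d) and Theorem \ref{cone} c), this limit belongs to $\cL$. Being singular at $0$, it is a rotation of $U$, which contradicts $\delta_j(s_j)\ge\theta_1$. It follows that the blow-downs of $V$ are within $\theta_1$ of rotations of $U$, and so $V\in\cL$.

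\emph{Step 2. A weighted maximum.} Put $\omega_j(z)=\rho_j+|z-\xi_j|$. Let $K_j>0$ be the maximum of $\omega_j^{5/2}|w_1^j-w_2^j|$, attained at $z_j$. By our assumption, this function is $o(K_j)$ on $S$. Lemma \ref{far} b), with $\eps_j=K_j\omega_j(z_j)^{-5/2}$, shows that $z_j$ is bounded.

Suppose that $z_j\to\bar z\ne0$. By Lemma \ref{lin1} and a barrier at the fixed boundary, $(w_1^j-w_2^j)/K_j$ converges to a nonzero Jacobi field $\phi$ of $U$ in $\set{0<U<1}$. It vanishes on $\set{U=1}$ and satisfies $|\phi|\le|z|^{-5/2}$. Its quotient by the positive Jacobi field
\begin{equation}\label{posJ}
(|z|^{-\gamma_-}+|z|^{-\gamma_+})\,\phi_1
\end{equation}
tends to zero at $0$ and at infinity. The maximum principle gives $\phi=0$, a contradiction.

Hence $r_j=\omega_j(z_j)\to0$. Put $\tilde w_i^j=w_i^j(\xi_j+r_j\,\cdot)/r_j$ and $\eps_j=K_jr_j^{-7/2}$. Then
\[
|\tilde w_1^j-\tilde w_2^j|\le\eps_j(\rho_j/r_j+|z|)^{-5/2},
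\]
with equality at a point where $\rho_j/r_j+|z|=1$. Comparing this point with a point of $\partial B_3$ and using the uniform Lipschitz bound gives $\eps_j\le3^{-5/2}\eps_j+C$. So $\eps_j$ is bounded, and $\tilde w_i^j\to V_i$ with $V_1-V_2=O(|z|^{-5/2})$. By Step 1, $V_1\in\cL$. Then $V_2\in\cL$ by Theorem \ref{cone} c), and $V_2=V_1$ by Lemma \ref{leaves} b).

Lemma \ref{lin1} now gives a nonzero Jacobi field $\phi$ of $V_1$ with $|\phi|\le(\bar\rho+|z|)^{-5/2}$. If $\bar\rho=0$, then $V_1$ is a rotation of $U$, and we compare $\phi$ with \eqref{posJ}. If $\bar\rho>0$, then $V_1$ is a rigid motion of some $U_a$ with $a\ne0$, and we compare $\phi$ with the Jacobi field in Lemma \ref{leaves} a). In both cases $\phi=0$, a contradiction.
\end{proof}

We collect what is needed later. Let $e_7$ be the last coordinate vector of $\R^7$.

\begin{proposition}\label{inner}
There are $G=G_L$, numbers $1/2<\tau_-<1<\tau_+<3/2$, and $\eps,C>0$ with the following properties. Let $\kappa\le\eps$ and $\tau\in[\tau_-,\tau_+]$, and let $w_1,w_2$ be minimizers in $G$ with $|w_i-\tau|\le\eps$ on $S$.

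a) $w_i>0$ in the collar $G^\eps=\set{x\in G:\dist(x,S)\le\eps}$.

b) Let $m$ be the maximum of $|w_i(x)-w_l(Qx)|$ over $x\in S$, $Q\in O(N-6)$ and $i,l\in\set{1,2}$. Then $|w_1-w_2|\le Cm$ in $G^\eps$. If $m=0$, then $w_1=w_2$.

c) If $w_1$ is symmetric, it vanishes near $z=\pm e_7$. These two points lie in the same component of $\set{z\in\hat G_L:w_1=0}$ if $\tau=\tau_-$, and in different components if $\tau=\tau_+$.
\end{proposition}

\begin{proof}
Decrease $\eps_0$ and increase $L_0$ so that, by Lemma \ref{limit} and nondegeneracy, the minimizers in Lemma \ref{lip} vanish near $\pm e_7$. We may assume $\eps_0<1$. Put $\tau_\pm=1\pm\eps_0/2$.

The limit of a $\tau_-$-sequence lies below some $U_{-a}$, which vanishes near the segment $[-e_7,e_7]$. The limit of a $\tau_+$-sequence lies above some $U_a$, which is positive on the compact disk $\set{z_7=0}\cap\set{U\le1}$. The interior of this disk is $\set{z_7=0}\cap\hat G_L$ for all large $L$. Thus c) holds if we choose $L$ large and then $\eps$ small. Part a) follows from \eqref{bdry}.

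For b), let $g^+$ and $g^-$ be the maximum and minimum of the boundary values of the functions $w_i\circ Q$. They are Lipschitz and symmetric, and $g^+-g^-\le m$. The minimizers with boundary values $g^+$ form a compact subset of $L^2$, closed under taking maxima by \eqref{lattice}. So there is a largest one, $w^\sharp$, and it is symmetric. By \eqref{lattice}, $\max\set{w_i,w^\sharp}$ is also such a minimizer, so $w_i\le w^\sharp$. In the same way $w_i\ge w^\flat$, the smallest minimizer with boundary values $g^-$. Apply Lemma \ref{lip} to $w^\sharp$ and $w^\flat$.
\end{proof}

\section{Perforated domains}\label{sec:outer}

Fix $G,S,\tau_\pm,\eps$ as in Proposition \ref{inner}. Let $B$ be a large ball centered at $0$, and let $B'$ be the concentric ball of half the radius, with $\overline G\subset B'$. The set $D=B\setminus\overline G$ is connected.

\begin{lemma}\label{LE}
If $B$ is large enough, the quotient $\|\nabla v\|_2/\|v\|_p$ on $H^1_0(B\setminus S)$ has a unique nonnegative minimizer $W$ with $\|\nabla W\|_2^2=\|W\|_p^p$. It is symmetric, vanishes in $G$, and is a positive solution of $-\Delta W=W^{p-1}$ in $D$. Moreover, the equation
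\begin{equation}\label{linLE}
-\Delta\phi=(p-1)W^{p-2}\phi,\qquad\phi\in H^1_0(B\setminus S),
\end{equation}
has only the zero solution.
\end{lemma}

\begin{proof}
Rescale $B$ to the unit ball, so that $G$ shrinks to a point. Since $p>2$, a minimizer is supported in one component. Since $p$ is subcritical, this component is eventually $D$. A point has zero capacity, so the minimizers converge in $H^1_0$ to the positive solution $W_0$ in the ball, which is unique and nondegenerate \cite{GNN,DGP}.

A difference of two minimizers, or a nonzero solution of \eqref{linLE}, would give $\phi$ with $\|\nabla\phi\|_2=1$ and $-\Delta\phi=c\phi$ in $D$, where $c\to(p-1)W_0^{p-2}$ in $L^{p/(p-2)}$. As $\int c\phi^2=1$, a weak limit would be a nonzero solution of the linearized equation in the ball, which is impossible. Symmetry follows from uniqueness.
\end{proof}

Fix such a ball $B$. The construction has two more parameters, a large $b$ and a small spacing $d$. Put
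\[
\kappa=b^{-p},\qquad A=b^{p/(p-2)},\qquad\ell=b/A .
\]
Then $\kappa A^{p-2}=1$. Since $N\ge7$ we have $p<4$, and so $b\ell\to0$ as $b\to\infty$. We always take $d\le d_0(b)$, where $d_0(b)$ will be decreased finitely many times. Constants are independent of $b,d,\tau$. The symbol $o(1)$ denotes a quantity that tends to zero as $b\to\infty$, uniformly in $d\le d_0(b)$, in $\tau\in[\tau_-,\tau_+]$, and in the choice of ground states.

In $B$ we have $W=\G_B(W^{p-1}-\sigma)$, where $\sigma$ is the measure on $S$ with the positive continuous density $|\nabla W|$. We discretize $\sigma$ as follows. Choose a maximal $d$-separated subset of $\partial\hat G_L$. Its Voronoi cells partition $S$ into symmetric sets $S_i$ of measure comparable to $d^6$. Move the $i$-th point a distance $d$ along the outer normal, to a point $z_i$. For a symmetric measure $\sigma'$ on $S$ with continuous density, let $\sigma'_d$ be obtained by spreading the mass $\sigma'(S_i)$ uniformly over the orbit $\set{z(x)=z_i}$.

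For $z'$ near $\partial\hat G_L$, the Green potential in $B$ of the unit mass on the orbit of $z'$ is continuous off the diagonal. It is bounded by $C|z-z'|^{-5}$, and is asymptotic to $c(z')|z-z'|^{-5}$ as $z\to z'$, with $c$ positive and continuous. The orbits at distance between $d/4$ and $\delta$ from $z$ contribute $O(\delta)$ to $\G_B\sigma_d'$. The part of $\sigma'$ within distance $\delta$ contributes $O(\delta)$ to $\G_B\sigma'$. The remaining contributions agree in the limit. So, as $d\to0$, uniformly in $B$,
\begin{equation}\label{riem}
\G_B(\sigma_d'-\sigma')=(1+o_d(1))\sum_i\frac{c(z_i)\sigma'(S_i)}{|z-z_i|^5}\,\chi_{\set{|z-z_i|<d/4}}+o_d(1).
\end{equation}
Define
\[
r_i^5=A\,c(z_i)\sigma(S_i),\qquad Z=\sum_i\frac{r_i^5}{|z-z_i|^5}\,\chi_{\set{|z-z_i|<d/4}},\qquad\Omega=\Omega_\tau=\set{x\in B:Z<b+\tau}.
\]
Since $r_i^5$ is comparable to $Ad^6$, we may assume that $r_i<d/20$. Then $\Omega$ is $B$ with finitely many disjoint closed tubes $|z-z_i|\le r_i(b+\tau)^{-1/5}$ removed; we call these the holes. It is a smooth, connected, symmetric domain that contains $\overline G$ and depends smoothly on $\tau$.

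Write $\G=\G_\Omega$, $\T=\G1$ and $T=\G_{B\setminus S}1$. Let $H$ be the harmonic function in $\Omega$ equal to $1$ on $\partial B$ and to $0$ on the holes. On each compact subset of $B\setminus S$, $\T$ has a uniform positive lower bound. In particular, $H\le C\T$ in $\Omega\cap B'$.

\begin{lemma}\label{pot}
In $\Omega$,
\[
\T\le T+C\ell,\qquad A\,\G(W^{p-1})=AW-Z+(b+\tau)(1-H)+o(1).
\]
\end{lemma}

\begin{proof}
We have $T=\G_B(1-\sigma')$ with $0\le\sigma'\le C\sigma$. The function $t=\G_B(1-\sigma'_d)$ solves $-\Delta t=1$ in $\Omega$. By \eqref{riem} and $Z\le b+\tau$, it satisfies $T-C\ell\le t\le T+\ell$ in $\overline\Omega$. The maximum principle gives $\T\le t+C\ell$.

Similarly, $A\,\G_B(W^{p-1}-\sigma_d)=AW-Z+o(1)$ in $\overline\Omega$. This function vanishes on $\partial B$. It equals $-(b+\tau)+o(1)$ on the boundaries of the holes, because $AW=O(Ad)$ there. It differs from $A\,\G(W^{p-1})$ by a harmonic function in $\Omega$, and the second formula follows.
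\end{proof}

\begin{proposition}\label{shape}
Every ground state $w$ of $J_b$ in $\Omega$ satisfies
\begin{align}
w&=AW+O(b)&&\text{in }\Omega,\label{sh1}\\
w&=\tau-Z+AW+o(1)(1+AW)&&\text{in }(\Omega\cap B')\setminus G.\label{sh2}
\end{align}
Given $C_1$, for large $b$ it is a minimizer with $\Phi=\Phi_M$ in every open subset of $\Omega$ where $w\le M\le C_1b$. In particular, $w=\tau+o(1)$ on $S$, and $w$ is a minimizer in $G$ with $\Phi=\Phi_3$.
\end{proposition}

\begin{proof}
\emph{Step 1. Convergence of $w/A$.} Use $v=A\varphi-b$ in \eqref{red}, where $0\le\varphi\in C_c^\infty(D)$ approximates $W$. This gives
\[
\frac12\|\nabla w_-\|_2^2+\frac{p-2}{2p}\|\nabla w_+\|_2^2\le J_b(w)\le A^2\Big(\frac{p-2}{2p}\|\nabla W\|_2^2+o(1)\Big).
\]
Extend $w$ by $-b$ in the holes, and put $\bar w=w_+/A\in H^1_0(B)$. Then $\|\nabla\bar w\|_2^2=\|\bar w\|_p^p$ is bounded above and away from zero. By Lemma \ref{first} and Moser iteration, whose constants depend only on the Sobolev inequality in $B$, we have $\bar w\le C$. Hence $\bar w\le C\T\le C(T+\ell)$.

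Any weak limit $\bar W$ therefore belongs to $H^1_0(B\setminus S)$. It is nonzero and satisfies $\|\nabla\bar W\|_2^2\le\|\bar W\|_p^p\le\|W\|_p^p$. By Lemma \ref{LE}, $\bar W=W$. The energy bound then shows that $w/A\to W$ strongly in $H^1(B)$.

\emph{Step 2. The measure $\nu=\Delta w+\kappa w_+^{p-1}$.} Let $\eta$ be any fixed cutoff with $(1-\eta)W$ sufficiently small in $H^1$. By Step 1, $w$ satisfies \eqref{eta} for large $b$. Moreover, $\cN(w+\psi)=o(A^2)$ whenever $\|\nabla\psi\|_2$ is bounded. So Lemma \ref{key} gives
\begin{equation}\label{bdd}
J_b(w)\le J_b(w+\psi)\quad\text{if $\psi\in H^1_0(\Omega)$, $\psi=0$ on $\set{\eta>0}$, $\|\nabla\psi\|_2\le C$,}
\end{equation}
for any fixed $C$ and large $b$.

Cover $\overline B$ by finitely many balls, on each of which such an $\eta$ vanishes. The proof of \eqref{nu1} uses \eqref{conv} only for $\|\nabla\psi\|_2^2\le2|B|$, so it applies to functions supported in one of these balls. By a partition of unity and Poincar\'e's inequality, \eqref{nu1} holds in $\Omega$ with a uniform $C_0$. Thus $\G\nu\le C$. Applying \eqref{nu2} in the $\delta$-neighborhood of $S$, and then the maximum principle, gives $\G\nu\le C\delta^{1/N}+C_\delta\T$ in $\Omega\cap B'$. By Hopf's lemma $T\le CW$ in $\overline D$. Since $\delta$ is arbitrary,
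\begin{equation}\label{Gnu}
\G\nu=o(1)(1+AW)\quad\text{in }(\Omega\cap B')\setminus G .
\end{equation}

\emph{Step 3. The error.} Put $e=w+b-A\,\G(W^{p-1})$. By Lemma \ref{pot}, $w-AW=e+O(b)$. Write $\kappa w_+^{p-1}-AW^{p-1}=c\,(w-AW)$. By Step 1, $c$ is bounded and converges in measure to $(p-1)W^{p-2}$. We obtain
\begin{equation}\label{err}
e=\G(ce)+O(b\T)-\G\nu .
\end{equation}
Suppose that $\|e\|_\infty/b\to\infty$ along a sequence. Then $\phi=e/\|e\|_\infty$ satisfies $\phi=\G(c\phi)+o(1)$ and $|\phi|\le CT+o(1)$. A subsequence converges, locally uniformly in $B\setminus S$, to a solution of \eqref{linLE}. The limit is nonzero because $T$ vanishes on $S\cup\partial B$. This contradicts Lemma \ref{LE}.

So $|e|\le Cb$, which proves \eqref{sh1}, and \eqref{err} gives $|e|\le Cb\T+\G\nu$. By Lemma \ref{pot},
\[
w=\tau-Z+AW-(b+\tau)H+e+o(1).
\]
In $(\Omega\cap B')\setminus G$ we have $b\T+bH\le C\ell AW+Cb\ell$. Together with \eqref{Gnu} and $b\ell\to0$, this proves \eqref{sh2}.

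\emph{Step 4. Minimality.} Suppose that $w\le M\le C_1b$ in $O$. Choose $\eta$ as in Step 2 with compact support in $D$. By \eqref{sh1}, this support is disjoint from $O$. If $\psi\in H^1_0(O)$ and $E(w+\psi;O)<E(w;O)$, then
\[
\tfrac12\|\nabla\psi\|_2^2\le\langle\nu,\psi\rangle+|B|+\tfrac12\|\Phi_M''\|_\infty\|\psi\|_2^2,\qquad\|\Phi_M''\|_\infty\le Cb^{-2}.
\]
So $\|\nabla\psi\|_2\le C$ by \eqref{nu1}, and \eqref{bdd} contradicts \eqref{JE}. Finally, in $G$ we have $-\Delta w\le\kappa(Cb)^{p-1}=o(1)$ by \eqref{sh1}. Hence $w\le\tau+o(1)\le3$ there.
\end{proof}

The holes also make the wall act as a Dirichlet boundary for differences of ground states.

\begin{proposition}\label{stiff}
Any two ground states of $J_b$ in $\Omega$ satisfy
\[
\sup_{\Omega\setminus G}|w_1-w_2|\le o(1)\sup_{G^\eps}|w_1-w_2|.
\]
\end{proposition}

\begin{proof}
Put $v=w_1-w_2$, $O=(\Omega\setminus G)\cup G^\eps$ and $K=\sup_O|v|$. We may assume $K>0$, and it suffices to prove that $\sup_{\Omega\setminus G}|v|=o(K)$.

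Besides \eqref{sh1} and \eqref{sh2}, we have $0\le w_i+b\le CA\,\G_B1\le CA\dist(\cdot,\partial B)$, and $w_i>0$ in $G^\eps$. Hence, for suitable $c_2,C_2$, the free boundaries in $O$ lie in the sets
\[
\A_0=\set{c_2\ell\le\dist(\cdot,\partial B)\le C_2\ell},\qquad\A_i=\set{r_i/2\le|z-z_i|\le2r_i}.
\]
Outside these sets, $|\Delta v|\le CK$. On them we prove approximate mean value properties.

Let $x\in\A_0$. The functions $w_i(x+\ell\,\cdot)/b$ are local minimizers with $\lambda=\ell^2/b^2\to0$ and $\Phi'\to0$. By Lemma \ref{nu} they subconverge to harmonic functions in a half-space, which are at least $-1$ and equal $-1$ on the boundary. The limits are therefore affine, and they are nonconstant by \eqref{sh1}. Lemma \ref{lin2} gives
\begin{equation}\label{mv0}
\Big|v(x)-\fint_{B_{c_2\ell/4}(x)}v\Big|\le\theta K,\qquad\text{where }\theta=o(1).
\end{equation}

Let $x\in\A_i$, and let $d\to0$ with $b$ large and fixed. The functions $w_1(x+r_i\,\cdot)$ and $w_2(x+r_i\,\cdot)$ are local minimizers in $B_{1/4}$ with $\lambda=r_i^2\to0$ and $\Phi'\to0$. They subconverge to harmonic functions. By \eqref{sh2}, the limits are uniformly close to $\tau-|z-z'|^{-5}$ for some $z'$ with $1/2\le|z'|\le2$. So they have no critical points in $B_{1/5}$. By Lemma \ref{lin2}, after decreasing $d_0(b)$,
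\begin{equation}\label{mv1}
\Big|v(x)-\fint_{B_{r_i/8}(x)}v\Big|\le A^{-2}K .
\end{equation}

Consider the superharmonic functions
\[
\Psi_0=\G_B\big(\ell^{-2}\chi_{\set{\dist(\cdot,\partial B)<2C_2\ell}}\big),\qquad\Psi_1=\G_B\Big(\sum_ir_i^{-2}\chi_{\set{|z-z_i|<3r_i}}\Big).
\]
A radial computation gives $\Psi_0\le C$, and $\Psi_1\le C\sum_i\min\set{1,r_i^5|z-z_i|^{-5}}\le CA$. At points of $\A_0$ and $\A_i$ respectively, $\Psi_0$ and $\Psi_1$ exceed their means over the balls in \eqref{mv0} and \eqref{mv1} by a fixed positive amount. For a large constant $C$, consider
\[
\pm v-CK(\T+\theta\Psi_0+A^{-2}\Psi_1).
\]
This function is nonpositive on $\partial O$, since $v=0$ on $\partial\Omega$ and $\T\ge c$ on the inner boundary of the collar. It is strictly subharmonic outside the sets $\A_0,\A_i$. At each point of those sets it is less than its mean over a ball in $O$. So it has no positive maximum, and
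\[
|v|\le K(CT+o(1))\quad\text{in }O .
\]
On compact subsets of $D$ we have $-\Delta v=cv$ with $c\to(p-1)W^{p-2}$. Hence any limit of $v/K$ in $D$, extended by zero, solves \eqref{linLE} and vanishes. The last estimate makes this convergence uniform in $\Omega\setminus G$.
\end{proof}

\section{Proof of the main theorem and further questions}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{main}]
Take $b=1$ and $w=u-1$. The minimality in a) is Proposition \ref{locmin}, since equality holds in \eqref{JE} when $w+\psi\le M$. The function $u$ is locally Lipschitz by Proposition \ref{std}, and it is harmonic near $\partial\Omega$, so it is Lipschitz. Part b) follows from Propositions \ref{flat} and \ref{dim} and the compactness of the free boundary.

For c), take $b$ large and $d\le d_0(b)$. We show first that $J_b$ has a unique ground state in $\Omega_\tau$ for each $\tau\in[\tau_-,\tau_+]$. Let $m$ be the supremum of $\sup_S|w_1-w_2|$ over all pairs of ground states. It is finite by Proposition \ref{shape}. The set of ground states is invariant under $O(N-6)$, so Propositions \ref{shape} and \ref{inner} b) give $|w_1-w_2|\le Cm$ in $G^\eps$ for every pair. By Proposition \ref{stiff}, $m\le o(1)\,m$, and thus $m=0$. Then $w_1=w_2$ in $G$ by Proposition \ref{inner} b), and in $\Omega_\tau\setminus G$ by Proposition \ref{stiff}. Denote the unique ground state by $w_\tau$. It is symmetric.

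Now fix $b$ and $d$, and let $\tau_j\to\tau$. Transplant the $w_{\tau_j}$ to $\Omega_\tau$ by diffeomorphisms that converge to the identity in $C^1$ and fix $\overline G$. We obtain a bounded minimizing sequence for the right side of \eqref{red}, whose positive parts are bounded away from zero in $L^p$. Each of the three terms in \eqref{red} is weakly lower semicontinuous along it, so each converges, and every weak limit is a ground state. By uniqueness and Proposition \ref{std}, $w_{\tau_j}\to w_\tau$ locally uniformly in $G$.

Let $I$ be the set of $\tau\in[\tau_-,\tau_+]$ for which $\pm e_7$ lie in the same component of $\set{z\in\hat G_L:w_\tau=0}$. These zero sets lie in a fixed compact subset of $\hat G_L$, and a Hausdorff limit of compact connected sets is connected. So $I$ is closed. By Proposition \ref{inner} c), $\tau_-\in I$ and $\tau_+\notin I$. Put $\tau^*=\max I<\tau_+$.

Suppose that $w_{\tau^*}$ has no singular point in $G$. Then its zero set in $\hat G_L$ is a smooth compact manifold with boundary, and $\pm e_7$ are joined by a path in its interior. By nondegeneracy, $w_\tau$ vanishes on this path for all $\tau$ near $\tau^*$. This contradicts the definition of $\tau^*$.

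Hence $w_{\tau^*}$ has a singular point in $G$. By symmetry its whole orbit is singular. Since $x'\ne0$ in $G$, the orbit is a round sphere of dimension $N-7$. The domain $b^{-1}\Omega_{\tau^*}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The theorem of \cite{OAI} states that every nonzero homogeneous one-phase global minimizer in dimension at most six is flat, so that $k^*=7$. Apply parts b) and c) of Theorem \ref{main}.
\end{proof}

Our singular domains have many holes, and the singularity is obtained only at a special value of the parameter. We do not know whether a ground state can be singular when $\Omega$ is convex. We also do not know whether, for $N\ge7$, ground states in a generic domain have smooth free boundary.

\begin{thebibliography}{99}

\bibitem{AC} H.~W. Alt and L.~A. Caffarelli. Existence and regularity for a minimum problem with free boundary. \emph{J. Reine Angew. Math.}, 325:105--144, 1981.

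\bibitem{ACF} H.~W. Alt, L.~A. Caffarelli, and A. Friedman. Variational problems with two phases and their free boundaries. \emph{Trans. Amer. Math. Soc.}, 282:431--461, 1984.

\bibitem{BHP} T. Brian\c{c}on, M. Hayouni, and M. Pierre. Lipschitz continuity of state functions in some optimal shaping. \emph{Calc. Var. Partial Differential Equations}, 23:13--32, 2005.

\bibitem{CHS} L. Caffarelli, R. Hardt, and L. Simon. Minimal surfaces with isolated singularities. \emph{Manuscripta Math.}, 48:1--18, 1984.

\bibitem{CJK} L.~A. Caffarelli, D. Jerison, and C.~E. Kenig. Global energy minimizers for free boundary problems and full regularity in three dimensions. \emph{Contemp. Math.}, 350:83--97, 2004.

\bibitem{CM} D. Cioranescu and F. Murat. Un terme \'etrange venu d'ailleurs. In \emph{Nonlinear partial differential equations and their applications, Coll\`ege de France Seminar, Vol. II}, pages 98--138. Pitman, 1982.

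\bibitem{DGP} L. Damascelli, M. Grossi, and F. Pacella. Qualitative properties of positive solutions of semilinear elliptic equations in symmetric domains via the maximum principle. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 16:631--652, 1999.

\bibitem{DT} G. David and T. Toro. Regularity of almost minimizers with free boundary. \emph{Calc. Var. Partial Differential Equations}, 54:455--524, 2015.

\bibitem{DFS} D. De Silva, F. Ferrari, and S. Salsa. Two-phase problems with distributed sources: regularity of the free boundary. \emph{Anal. PDE}, 7:267--310, 2014.

\bibitem{DJ} D. De Silva and D. Jerison. A singular energy minimizing free boundary. \emph{J. Reine Angew. Math.}, 635:1--21, 2009.

\bibitem{DJS} D. De Silva, D. Jerison, and H. Shahgholian. Inhomogeneous global minimizers to the one-phase free boundary problem. \emph{Comm. Partial Differential Equations}, 47, 2022. arXiv:2106.14576.

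\bibitem{DS} D. De Silva and O. Savin. Lipschitz regularity of solutions to two-phase free boundary problems. \emph{Int. Math. Res. Not.}, 2019.

\bibitem{ERZ} M. Engelstein, D. Restrepo, and Z. Zhao. On the asymptotic properties of solutions to one-phase free boundary problems. arXiv:2511.08393.

\bibitem{FY} X. Fern\'andez-Real and H. Yu. Generic properties in free boundary problems. arXiv:2308.13209.

\bibitem{FTW} B. Firester, R. Tsiamis, and Y. Wang. Area-minimizing capillary cones. arXiv:2601.18794.

\bibitem{GNN} B. Gidas, W.-M. Ni, and L. Nirenberg. Symmetry and related properties via the maximum principle. \emph{Comm. Math. Phys.}, 68:209--243, 1979.

\bibitem{HS} R. Hardt and L. Simon. Area minimizing hypersurfaces with isolated singularities. \emph{J. Reine Angew. Math.}, 362:102--129, 1985.

\bibitem{JP1} D. Jerison and K. Perera. Existence and regularity of higher critical points in elliptic free boundary problems. arXiv:1412.7976.

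\bibitem{JP2} D. Jerison and K. Perera. Higher critical points in an elliptic free boundary problem. \emph{J. Geom. Anal.}, 28:1258--1294, 2018. arXiv:1610.00799.

\bibitem{JS} D. Jerison and O. Savin. Some remarks on stability of cones for the one-phase free boundary problem. \emph{Geom. Funct. Anal.}, 25:1240--1257, 2015.

\bibitem{KN} D. Kinderlehrer and L. Nirenberg. Regularity in free boundary problems. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 4:373--391, 1977.

\bibitem{OAI} OpenAI. The critical dimension for one-phase Bernoulli minimizers. Preprint, September 24, 2026. github.com/openai/math.

\bibitem{P} K. Perera. On nonminimizing solutions of elliptic free boundary problems. arXiv:2008.12734.

\bibitem{W} G.~S. Weiss. Partial regularity for a minimum problem with free boundary. \emph{J. Geom. Anal.}, 9:317--326, 1999.

\end{thebibliography}
\end{document}
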